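\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Expl}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sV}{\mathcal{V}}
\DeclareMathOperator{\Hom}{Hom}
\numberwithin{equation}{section}

\title[Direct images over homogeneous varieties]{Ample decomposition of direct images over homogeneous varieties}
\author{Claude}
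\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the direct image of a relative pluricanonical sheaf on any projective
homogeneous variety is, up to torsion line bundles, a direct sum of pull-backs of ample
sheaves from homogeneous quotients. This was known for abelian varieties, where it follows
from the Chen--Jiang decomposition.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines how far the sheaves $f_*\omega_{X/Y}^{\otimes m}$ are from being
ample, when $f\colon X\to Y$ is an arbitrary morphism to a complex projective homogeneous
variety.

For a fibration over a curve, Fujita showed that $f_*\omega_{X/Y}$ is the sum of a unitary
flat bundle and an ample one (\cite{F1}, \cite{F2}). His question whether it is always
semi-ample has a negative answer \cite{CD}. Over a base of any dimension a flat summand
still splits off, by Catanese and Kawamata \cite{CK} for $m=1$ and by Lombardi and Schnell
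\cite{LS} for $m\ge2$. The complement, however, is only shown to be ample on general complete
intersection curves.

Actual ampleness is known in two settings.
On an abelian variety the direct image is a sum of pull-backs of ample sheaves from quotient
abelian varieties, twisted by torsion line bundles
(\cite{CJ}, \cite{PPS}, \cite{LPS}, \cite{Ji}, \cite{Me}).
On a flag variety of Picard number one, and for a finite covering by a smooth variety,
Debarre conjectured that $f_*\omega_{X/Y}$ is the sum of $\sO_Y$ and an ample bundle. This
holds for projective spaces \cite{La}, Grassmannians \cite{Ma} and some further spaces
\cite{KM}, and the general case is treated in the recent preprint \cite{Deb}.
The problem which remains is whether such a decomposition exists for all homogeneous
varieties, all morphisms and all $m$. We solve it affirmatively. We know of no place where
it was stated as a conjecture in this generality.

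We fix some notation. By \cite{BR} a projective homogeneous variety is a product
$Y=A\times Z$ of an abelian variety and a flag variety $Z=S/P$, where $S$ is semisimple and
simply connected. Thus $Y=G/P$ for $G:=A\times S$, and $P$ is connected.
A {\em homogeneous quotient} of $Y$ is a projection $p\colon G/P\to G/H$, where $H\supset P$ is
a closed connected subgroup. Such a subgroup is the product of an abelian subvariety of $A$
and a parabolic subgroup of $S$. The identity and the map to a point are allowed.

The first result concerns canonical sheaves.

\begin{Thm}[globally generated case]\label{main}
Let $h\colon V\to Y$ be a morphism from a smooth projective variety to a projective
homogeneous variety, and let $\sF$ be a globally generated direct summand of
$h_*\omega_{V/Y}$. Then
\[
\sF\cong\bigoplus_i p_i^*\sF_i,
\]
where the $p_i\colon Y\to Y_i$ are homogeneous quotients and each $\sF_i$ is an ample and
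globally generated coherent sheaf on $Y_i$.
\end{Thm}

Here $\omega_{V/Y}=\omega_V\otimes h^*\omega_Y^{-1}$. The morphism need not be surjective
or equidimensional, there is no condition on its discriminant, and $\sF$ need not be locally
free.

The complete statement is the following.

\begin{Thm}[general case]\label{full}
Let $(X,\Delta)$ be a projective klt pair and $f\colon X\to Y=A\times Z$ a morphism to a
projective homogeneous variety. Let $m\ge1$ be an integer, let $D$ be a Cartier divisor with
\[
D\sim_\QQ m(K_X+\Delta-f^*K_Y),
\]
and set $\sF:=f_*\sO_X(D)$.

{\rm (1)} There is an isogeny $A'\to A$ such that the pull-back of $\sF$ to $A'\times Z$ is
globally generated.

{\rm (2)} There is a decomposition
\[
\sF\cong\bigoplus_i\alpha_i\otimes p_i^*\sF_i,
\]
where the $\alpha_i$ are torsion line bundles, the $p_i\colon Y\to Y_i$ are homogeneous
quotients, and each $\sF_i$ is a nonzero ample coherent sheaf on $Y_i$.
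\end{Thm}

The main assertion is (2). For $Y=A$ both parts are due to Lombardi, Popa and Schnell
\cite{LPS} in the case of smooth $X$ with $D=mK_X$, and to Jiang \cite{Ji} and Meng \cite{Me}
for pairs. We use that case of (1) in the proof. For $Y=\PP^n$, global generation is a theorem
of Popa and Schnell \cite{PS}.

\vskip 1pc

A coherent sheaf $\sF$ is called {\em ample} if $\sO(1)$ is ample on $\PP(\sF)$. Quotients
and direct sums of ample sheaves are ample, and ampleness can be tested after a finite
surjective base change (see \cite{Ku}).

\vskip 1pc

The two theorems are stated separately because their proofs are different in nature.
Theorem~\ref{main} is Hodge theoretic. Ampleness could fail along a curve lying deep inside
the discriminant, but Koll\'ar's torsion-freeness theorem shows that it then fails along the
translates of that curve as well, and on a general translate the failure is caused by a flat
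summand. Theorem~\ref{full} is reduced to Theorem~\ref{main} by vanishing theorems and
coverings.

For $m\ge2$ only one quotient occurs, and it does not depend on $m$. In the situation of
Theorem~\ref{full}, call a homogeneous quotient $p\colon Y\to\overline Y$ {\em admissible} if
\[
K_X+\Delta-f^*K_Y-f^*p^*M
\]
is $\QQ$-linearly equivalent to an effective $\QQ$-divisor for some ample $\QQ$-divisor $M$ on
$\overline Y$.

\begin{Prop}\label{one}
Assume that $m\ge2$ and $\sF\ne0$. Then all the $p_i$ in Theorem~\ref{full} are equal to one
homogeneous quotient $p$. It is admissible, and every admissible quotient factors through it.
In particular $\sF$ is ample if and only if the identity of $Y$ is admissible.
\end{Prop}

\begin{Cor}\label{rho}
In Theorem~\ref{full}, let $Y$ be a flag variety of Picard number one. Then
$\sF\cong\sO_Y^{\oplus r}\oplus\sF'$, where $\sF'$ is ample or zero. If $m\ge2$, then $\sF$ is
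either ample or a trivial vector bundle.
\end{Cor}

\section{Proof of Theorem~\ref{main}}

We begin with the standard facts used in both proofs.

\smallskip
(a) {\em Torsion-freeness} \cite[Theorem 2.1]{Ko1}. If $r\colon \sV\to T$ is a surjective
projective morphism of irreducible quasi-projective varieties and $\sV$ is smooth, then the
sheaves $R^ir_*\omega_\sV$ are torsion free.

(b) {\em Krull--Schmidt} \cite{At}. A coherent sheaf on a projective variety is a finite
direct sum of indecomposable sheaves, unique up to isomorphism and order. So an indecomposable
summand of $\sM_1\oplus\sM_2$ is isomorphic to a summand of $\sM_1$ or of $\sM_2$.

(c) {\em Gieseker's criterion.} If a globally generated coherent sheaf $\sM$ on a projective
variety $Y$ is not ample, there are a smooth projective curve $C$, a nonconstant morphism
$\gamma\colon C\to Y$ and a surjection $\gamma^*\sM\to\sO_C$. Indeed
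$\PP(\sM)\subset Y\times\PP(H^0(\sM))$, and the second projection must contract a curve.

(d) A homogeneous quotient $p$ is a fibre bundle with connected projective fibres. Hence
$p_*p^*\sM=\sM$ for coherent $\sM$, and $\sM$ and $p^*\sM$ have the same endomorphisms. Every
direct summand of $p^*\sM$ is therefore the pull-back of a summand of $\sM$. Also $\sM$ is
globally generated if $p^*\sM$ is.
\smallskip

Let $\gamma\colon C\to Y$ be a nonconstant morphism from a smooth connected projective curve.
For $g\in G$ write $\gamma_g(c):=g\gamma(c)$, and consider
\[
e\colon G\times C\to Y,\quad e(g,c)=\gamma_g(c),\qquad\qquad q\colon G\times C\to G.
\]
The morphism $e$ is smooth. Its fibres are bundles over $C$ with fibre $P$, so they are
connected. For a coherent sheaf $\sM$ on $Y$ put
\[
\sR(\sM):=R^1q_*(e^*\sM\otimes\omega_C).
\]
The functor $R^1q_*$ is right exact, because the fibres of $q$ are curves. It therefore
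commutes with restriction to a fibre, without any flatness assumption. By Serre duality,
\begin{equation}\label{fibre}
\sR(\sM)\otimes\CC(g)\cong H^1(C,\gamma_g^*\sM\otimes\omega_C)
\cong\Hom(\gamma_g^*\sM,\sO_C)^\vee\qquad\text{for all }g\in G.
\end{equation}

Choose $c_0\in C$ and take $y_0:=\gamma(c_0)$ as the base point of $Y$, with stabilizer $P$.
The set
\[
\Sigma:=\{s\in G\mid sy_0\in\gamma(C)\}
\]
is closed and irreducible, and contains $P$. It therefore generates a closed connected subgroup
$H\supset P$ \cite[I.2.2]{Bo}. We denote the corresponding homogeneous quotient by
$p_\gamma\colon Y\to G/H$. It contracts $\gamma(C)$.

The main step is the following.

\begin{Thm}\label{descent}
Let $h\colon V\to Y$ be as in Theorem~\ref{main}, and let $\sG$ be an indecomposable, globally
generated direct summand of $\sK:=h_*\omega_{V/Y}$. If $\Hom(\gamma^*\sG,\sO_C)\ne0$, then
$\sG\cong p_\gamma^*\sG'$ for a coherent sheaf $\sG'$ on $G/H$.
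\end{Thm}

\begin{proof}
Set $W:=h(V)$. The sheaf $\sK$ and its summands are torsion free $\sO_W$-modules.

\smallskip
{\em Step 1. Moving the curve.}
The fibre product $\sV:=V\times_Y(G\times C)$ is smooth over $V$ with connected fibres, hence
is smooth and irreducible. Let $h'\colon\sV\to G\times C$ be the projection. The morphism
$r:=q\circ h'$ is projective, and its image is the irreducible closed set
\[
T:=\{g\in G\mid\gamma_g(C)\cap W\ne\emptyset\}.
\]
Since $\omega_G$ is trivial, smooth base change gives
$h'_*\omega_\sV\cong e^*\sK\otimes\omega_C$. The Leray spectral sequence embeds $\sR(\sK)$ in
$R^1r_*\omega_\sV$, so by (a) it is a torsion free $\sO_T$-module. If $\sK'$ is a direct summand
of $\sK$, then $\sR(\sK')$ is thus zero or has support $T$. By \eqref{fibre},
\begin{equation}\label{move}
\Hom(\gamma^*\sK',\sO_C)\ne0\quad\Longrightarrow\quad
\Hom(\gamma_g^*\sK',\sO_C)\ne0\ \text{ for all }g\in T.
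\end{equation}

Apply this to $\sG$. For $g\in T$ the sheaf $\gamma_g^*\sG$ is not a torsion sheaf, so
$\gamma_g(C)\subset W$. It follows that
\[
T=\{g\in G\mid gy_0\in W\}
\]
and that $Ts\subset T$ for $s\in\Sigma$. As $Ts$ is closed of the same dimension as $T$, we get
$Ts=T$. Hence $TH=T$, and $W=p_\gamma^{-1}(W')$ for the closed subvariety $W':=T/H$ of $G/H$.

\smallskip
{\em Step 2. An orthogonal splitting.}
Let $W^o\subset W$ be a smooth dense Zariski open subset over which $h$ is smooth, and let
$n:=\dim V-\dim W$. The primitive cohomology of degree $n$ of the fibres is a polarized
variation of Hodge structure $\HH$ on $W^o$. Let $\sE$ be its Hodge bundle of type $(n,0)$,
with the Hodge metric. Then $h_*\omega_V|_{W^o}=\omega_{W^o}\otimes\sE$.

Put $T^o:=\{g\mid gy_0\in W^o\}$. For $g\in T^o$ the set $C_g:=\gamma_g^{-1}(W^o)$ is Zariski
open in $C$ and contains $c_0$. There is a dense Zariski open subset $T_1\subset T^o$ over which
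\[
\sU:=\{(g,c)\mid g\in T_1,\ c\in C_g\}\longrightarrow T_1
\]
is a topological fibre bundle. The image of $\pi_1(C_g)$ in $\pi_1(\sU)$ is then the kernel of
$\pi_1(\sU)\to\pi_1(T_1)$. The map $e_*\colon\pi_1(\sU)\to\pi_1(W^o)$ is surjective. Indeed, on
$T_1\times\{c_0\}$ the map $e$ is the open immersion $T_1\subset T^o$ followed by the principal
$P$-bundle $T^o\to W^o$, and both are surjective on fundamental groups. Consequently the image
of $\pi_1(C_g)$ is a normal subgroup of $\pi_1(W^o)$, independent of $g\in T_1$.
(For Lefschetz arguments of this kind see \cite{Ko3}.)

The invariants of this normal subgroup form a local subsystem $\HH_1\subset\HH$ defined over
$\QQ$. For $g\in T_1$, its pull-back to $C_g$ is the maximal constant subsystem of
$\gamma_g^*\HH$. By the theorem of the fixed part \cite[4.1.2]{De}, the Hodge components of a
global flat section of $\gamma_g^*\HH$ are flat. So the stalk of $\HH_1$ is a Hodge substructure
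at the points $gy_0$ with $g\in T_1$, and by continuity at all points of $W^o$. Thus $\HH_1$ and
its orthogonal complement $\HH_2$ are subvariations. They give a holomorphic orthogonal
decomposition
\[
\sE=\sE_1\oplus\sE_2.
\]

As in \cite{CK}, we extend the splitting across the boundary by means of the metric. Let
$U\subset Y$ be open in the classical topology. A section of $\omega_{W^o}\otimes\sE$ on
$U\cap W^o$ is a holomorphic form of top degree on $h^{-1}(U\cap W^o)$. It extends to
$h^{-1}(U)$ if and only if it is locally square integrable there. By Fubini's theorem and the
properness of $h$, this means that the section is square integrable for the Hodge metric near
every point of $U$. Orthogonal projections preserve this condition. Hence the projections onto
$\sE_1$ and $\sE_2$ extend to endomorphisms of $h_*\omega_V$, which are algebraic by GAGA. We
obtain
\[
\sK=\sK_1\oplus\sK_2.
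\]

\smallskip
{\em Step 3. Restriction to a general translate.}
We claim that for general $g\in T$
\begin{equation}\label{general}
\gamma_g^*\sK_1\ \text{ is a trivial vector bundle},\qquad \Hom(\gamma_g^*\sK_2,\sO_C)=0.
\end{equation}

The general fibre $V_g:=r^{-1}(g)=V\times_{Y,\gamma_g}C$ is smooth and projective, possibly
disconnected. Let $h_g\colon V_g\to C$ be the projection. The open set $h'^{-1}(\sU)$ is dense
in $\sV$, hence meets $V_g$ in a dense subset. So every component of $V_g$ dominates $C$ and has
dimension $n+1$. Generic base change for $h'\colon\sV\to T\times C$ over $T$ gives
\[
\gamma_g^*\sK\cong h_{g*}\omega_{V_g/C}.
\]
Over $C_g$ the left side is $\gamma_g^*(\sE\otimes\omega_{W^o}\otimes\omega_Y^{-1})$ and the
right side is $\gamma_g^*\sE$. The isomorphism comes from trivializing the line bundle
$e^*(\omega_{W^o}\otimes\omega_Y^{-1})\cong q^*(\omega_{T^o}\otimes\omega_G^{-1})$ along
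$\{g\}\times C_g$, so it respects the two summands. By the square integrability criterion,
applied to $h_g$, the sheaf $\gamma_g^*\sK_i$ consists of those sections of
$\gamma_g^*\sE_i$ which are locally square integrable on $C$.

By the theorem of the fixed part, $\gamma_g^*\sE_1$ has a global frame of flat sections on
$C_g$. Its Gram matrix is constant. A square integrable holomorphic function on a punctured disc
extends, so this frame trivializes $\gamma_g^*\sK_1$ on $C$.

The second assertion is Fujita's argument \cite{F1}. The Leray spectral sequence gives an
injection $H^1(C,h_{g*}\omega_{V_g})\to H^1(V_g,\omega_{V_g})$. Its Serre dual is a surjection
\[
H^n(V_g,\sO_{V_g})\longrightarrow\Hom(h_{g*}\omega_{V_g/C},\sO_C),
\]
given by cup product and integration along the fibres. Hence every homomorphism
$\lambda\colon\gamma_g^*\sK\to\sO_C$ has the form
\[
\lambda(\sigma)(c)=\int_{h_g^{-1}(c)}\sigma\wedge\overline\psi\qquad(c\in C_g)
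\]
for a holomorphic $n$-form $\psi$ on $V_g$. Since $\psi$ is closed, its restrictions to the
fibres form a global flat section of $\gamma_g^*\HH$, that is, a section of $\gamma_g^*\HH_1$.
So $\lambda$ vanishes on $\gamma_g^*\sE_2$, and therefore on $\gamma_g^*\sK_2$. This proves
\eqref{general}.

By \eqref{move} and \eqref{general} we have $\Hom(\gamma^*\sK_2,\sO_C)=0$. Thus $\sG$ is not
isomorphic to a summand of $\sK_2$, and by (b) it is isomorphic to a summand of $\sK_1$. In
particular $\gamma_g^*\sG$ is a trivial vector bundle for general $g\in T$.

\smallskip
{\em Step 4. Descent.}
Let $\Gamma:=H^0(Y,\sG)$. The surjection $\Gamma\otimes\sO_W\to\sG$ defines a rational map
$\kappa$ from $W$ to a Grassmannian of quotients of $\Gamma$. It is regular where $\sG$ is
locally free on $W$. For general $g\in T$ the surjection $\Gamma\otimes\sO_C\to\gamma_g^*\sG$ is
a map of trivial bundles on a complete curve, so $\kappa\circ\gamma_g$ is constant.

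Fix $s\in\Sigma$. Right multiplication by $s$ is an automorphism of $T$. So for general $g\in T$
the map $\kappa$ is regular at $gy_0$ and at $gsy_0$. Both points lie on $\gamma_g(C)$, whence
$\kappa(gsy_0)=\kappa(gy_0)$. The rational map $g\mapsto\kappa(gy_0)$ on $T$ is thus invariant
under $\Sigma$, and so under $H$. Therefore $\kappa=\kappa'\circ p_\gamma$ for a rational map
$\kappa'$ on $W'=T/H$.

Let $\sG'$ be the torsion free quotient of $\Gamma\otimes\sO_{W'}$ which is given by $\kappa'$
at the generic point. Since $W\to W'$ is smooth, $p_\gamma^*\sG'$ is a torsion free quotient of
$\Gamma\otimes\sO_W$. It agrees with the torsion free quotient $\sG$ at the generic point of
$W$, so the two are equal.
\end{proof}

We can now prove Theorem~\ref{main}. We may assume that $\sF$ is indecomposable. Choose a
homogeneous quotient $p\colon Y\to Y_1$ such that $\sF\cong p^*\sF_1$ for some coherent sheaf
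$\sF_1$, with $\dim Y_1$ as small as possible. By (d), $\sF_1$ is globally generated.

Suppose that $\sF_1$ is not ample. By (c) there is a nonconstant morphism
$\gamma_1\colon C_1\to Y_1$ from a smooth projective curve such that $\gamma_1^*\sF_1$ surjects
onto $\sO_{C_1}$. The variety $\widetilde Y:=Y\times_{Y_1}C_1$ is smooth, connected and
projective. Let $C\subset\widetilde Y$ be a smooth complete intersection curve of very ample
divisors ($C=\widetilde Y$ if this is a curve), and let $\gamma\colon C\to Y$ be the induced map.
The curve $C$ dominates $C_1$, so $\gamma$ is nonconstant, and $\gamma^*\sF$ surjects onto
$\sO_C$. By Theorem~\ref{descent}, $\sF$ is a pull-back by $p_\gamma$.

The morphism $\widetilde Y\to G/H$ induced by $p_\gamma$ contracts $C$. It is therefore
constant, because $C$ has positive intersection with every nonzero effective divisor on
$\widetilde Y$. Hence a fibre of $p_\gamma$ contains $p^{-1}(\gamma_1(C_1))$, and
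$\dim G/H<\dim Y_1$. This contradicts the choice of $p$.
\qed

\begin{Expl}
Let $h\colon C_1\times C_2\to\PP^1\times\PP^1$ be a product of double coverings with $2a$ and
$2b$ branch points, where $a,b>0$. Then
\[
h_*\omega_{C_1\times C_2/\PP^1\times\PP^1}=\sO\oplus\sO(a,0)\oplus\sO(0,b)\oplus\sO(a,b),
\]
and all four homogeneous quotients occur. So Proposition~\ref{one} fails for $m=1$.
\end{Expl}

\begin{Rem}
Theorem~\ref{main} is not a formal consequence of global generation and generic ampleness. For
$n\ge2$ the bundle $T_{\PP^n}(-1)$ is indecomposable, globally generated, and ample on general
complete intersection curves of high degree, but it is neither ample nor trivial.
\end{Rem}

\section{Proof of Theorem~\ref{full}}

We keep the notation of Theorem~\ref{full}, assume $\sF\ne0$, and denote the projection
$Y\to A$ by $a$. By a {\em fractional boundary} on a smooth variety we mean a $\QQ$-divisor with
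simple normal crossing support and coefficients in $[0,1)$. We need two more known results.

\smallskip
(e) {\em Relative Koll\'ar vanishing} (see \cite[Theorem 6.3]{Fn}). Let $\xi\colon X_1\to X_2$
and $\eta\colon X_2\to X_3$ be projective morphisms of varieties, with $X_1$ smooth. Let $L$ be a
Cartier divisor with $L\sim_\QQ K_{X_1}+\Delta_1+\xi^*M$, where $\Delta_1$ is a fractional
boundary and $M$ is an $\eta$-ample $\QQ$-divisor. Then $R^i\eta_*(\xi_*\sO(L))=0$ for $i>0$.

(f) {\em The case of abelian varieties} (\cite{Me}; see also \cite{LPS}, \cite{Ji}). Let
$b\colon X\to A$ be a morphism from a projective klt pair $(X,\Delta_1)$ to an abelian variety,
and let $D\sim_\QQ m(K_X+\Delta_1)$ be Cartier, with $m\ge1$. Then $b_*\sO_X(D)$ becomes
globally generated after pull-back by an isogeny.
\smallskip

The first lemma replaces $m$ by $1$. The argument is that of Popa and Schnell \cite{PS}.
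Put $\theta:=(m-1)/m$.

\begin{Lem}\label{reduce}
Let $N$ be a divisor on $Y$ such that $\sF(N)$ is globally generated. Then there are a
resolution $\mu\colon X'\to X$, a fractional boundary $\Delta'$ and a Cartier divisor $L$ on $X'$
such that, for $f':=f\circ\mu$,
\[
f'_*\sO_{X'}(L)\cong\sF,\qquad L\sim_\QQ K_{X'/Y}+\Delta'-\theta f'^*N.
\]
Suppose moreover that $m\ge2$, $N=0$, and $D\sim_\QQ\Lambda+f^*M$ for $\QQ$-divisors
$\Lambda\ge0$ and $M$. Then one can achieve instead
$L\sim_\QQ K_{X'/Y}+\Delta'+\varepsilon f'^*M$ for some $\varepsilon>0$.
\end{Lem}

\begin{proof}
For the first assertion take $\varepsilon=0$ below and omit $\Lambda$ and $M$.
Choose a log resolution $\mu$ such that the image of $f'^*\sF\to\sO(\mu^*D)$ is
$\sO(\mu^*D-B)$ for a divisor $B\ge0$. Write $K_{X'}+\Delta_0=\mu^*(K_X+\Delta)$. The
coefficients of $\Delta_0$ are less than $1$, and its negative part is $\mu$-exceptional. We may
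assume that the union of the supports of $\Delta_0$, $B$ and $\mu^*\Lambda$ has simple normal
crossings. The linear system $|\mu^*D-B+f'^*N|$ is free; let $B'$ be a general member.

Let $\varepsilon\le\theta$ be rational and so small that $\Delta_0+\varepsilon\mu^*\Lambda$ has
coefficients less than $1$. Put
\[
\Xi:=\Delta_0+(\theta-\varepsilon)B+\varepsilon\mu^*\Lambda,\qquad
L:=\mu^*D-\lfloor\Xi\rfloor,\qquad
\Delta':=\Xi-\lfloor\Xi\rfloor+(\theta-\varepsilon)B'.
\]
Then $\Delta'$ is a fractional boundary. From
$\mu^*D\sim_\QQ K_{X'/Y}+\Delta_0+\theta\mu^*D$ we get
\[
L\sim_\QQ K_{X'/Y}+\Delta'-(\theta-\varepsilon)f'^*N+\varepsilon f'^*M.
\]
Finally $\lfloor\Delta_0\rfloor\le\lfloor\Xi\rfloor\le B$, and $-\lfloor\Delta_0\rfloor$ is
effective and $\mu$-exceptional. Hence
\[
\sF=f'_*\sO(\mu^*D-B)\subset f'_*\sO(L)\subset f'_*\sO(\mu^*D-\lfloor\Delta_0\rfloor)=\sF.
\qedhere
\]
\end{proof}

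We say that a sheaf $\sM$ on $Y$ is {\em generated over $A$} if $a^*a_*\sM\to\sM$ is
surjective. When $Z$ is the full flag variety of $S$, we have $-K_Z\sim2\rho$ for an ample
divisor $\rho$. It has degree one on the fibres of the $\PP^1$-bundle $Z\to Z_s$ attached to
each simple reflection $s$. We also write $\rho$ for its pull-back to $Y$.

\begin{Lem}\label{generate}
Let $Z$ be a full flag variety and $f'\colon X'\to Y=A\times Z$ a morphism from a smooth
projective variety. Let $L$ be a Cartier divisor with
\[
L\sim_\QQ K_{X'/Y}+\Delta'-tf'^*\rho+f'^*a^*M,
\]
where $\Delta'$ is a fractional boundary, $t<1$ is rational, and $M$ is a $\QQ$-divisor on $A$.
Then $\sM:=f'_*\sO_{X'}(L)$ is generated over $A$.
\end{Lem}

\begin{proof}
We use the Bott--Samelson--Demazure varieties (see \cite[Chapter 2]{BK}).
Let $s_1\cdots s_\ell$ be a reduced expression of the longest element of the Weyl group. For
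$0\le k\le\ell$ put
\[
\mathcal Y_k:=A\times\{(z_0,\dots,z_k)\in Z^{k+1}\mid
z_{i-1},z_i\text{ have the same image in }Z_{s_i}\text{ for all }i\}.
\]
Let $u_k,v_k\colon\mathcal Y_k\to Y$ be the morphisms over $A$ given by $z_0$ and by $z_k$. Both
are towers of $\PP^1$-bundles. Let $E_i\subset\mathcal Y_k$ be the divisor $z_{i-1}=z_i$. An
intersection of $j$ of these divisors has codimension $j$ and is the variety of the same kind
attached to a subword, so it is smooth over $Y$ via $v_k$. The divisor $E_k$ is a section of
the $\PP^1$-bundle $\mathcal Y_k\to\mathcal Y_{k-1}$, and on it $u_k$ and $v_k$ restrict to
$u_{k-1}$ and $v_{k-1}$.

We have
\begin{equation}\label{canonical}
K_{\mathcal Y_k}\sim-(E_1+\dots+E_k)-u_k^*\rho-v_k^*\rho.
\end{equation}
This is clear for $k=0$. It follows by induction from
$K_{\mathcal Y_k/\mathcal Y_{k-1}}+E_k\sim v_{k-1}^*\rho-v_k^*\rho$, which holds because both
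sides have degree $-1$ on the fibres and are trivial on $E_k$.

Fix $k\ge1$. By induction along the tower there are $b_i>0$ such that $\sum_{i<k}b_iE_i$ is
$u_{k-1}$-ample on $\mathcal Y_{k-1}$. After scaling, the $b_i$ are rational numbers less than
$1$. Since $\mathcal Y_k$ is closed in $\mathcal Y_{k-1}\times Z$ and $t<1$, the $\QQ$-divisor
\[
M_k:=\sum_{i<k}b_iE_i+(1-t)v_k^*\rho+u_k^*(\rho+a^*M)
\]
is $u_k$-ample. Let $\mathcal X_k:=X'\times_{Y,v_k}\mathcal Y_k$, a smooth variety. Omitting
pull-backs to $\mathcal X_k$ from the notation, \eqref{canonical} gives
\[
L-E_k\sim_\QQ K_{\mathcal X_k}+\Bigl(\Delta'+\sum_{i<k}(1-b_i)E_i\Bigr)+M_k.
\]
The divisor in parentheses is a fractional boundary, because the intersections of the $E_i$ are
smooth over $Y$. By flat base change, the direct image of $\sO(L-E_k)$ on $\mathcal Y_k$ is
$(v_k^*\sM)(-E_k)$. Hence $R^1u_{k*}\bigl((v_k^*\sM)(-E_k)\bigr)=0$ by (e). The sequence
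\[
0\to(v_k^*\sM)(-E_k)\to v_k^*\sM\to v_{k-1}^*\sM\to0
\]
is exact, since $E_k$ is flat over $Y$ via $v_k$. So
$u_{k*}v_k^*\sM\to(u_{k-1})_*v_{k-1}^*\sM$ is surjective. Composing these maps, we find that
restriction to $\mathcal Y_0=Y$ is a surjection $u_{\ell*}v_\ell^*\sM\to\sM$.

The morphism $\beta=(u_\ell,v_\ell)\colon\mathcal Y_\ell\to Y\times_AY$ is a birational morphism
of smooth projective varieties, so $R\beta_*\sO=\sO$. Since $v_\ell$ and $\mathrm{pr}_2$ are
flat, $v_\ell^*\sM=L\beta^*\mathrm{pr}_2^*\sM$. The projection formula gives
$\beta_*v_\ell^*\sM=\mathrm{pr}_2^*\sM$, and therefore
$u_{\ell*}v_\ell^*\sM=\mathrm{pr}_{1*}\mathrm{pr}_2^*\sM=a^*a_*\sM$. As $\beta$ maps
$\mathcal Y_0$ onto the diagonal, the surjection just found is the evaluation map.
\end{proof}

We prove assertion (1) of Theorem~\ref{full}. We show first that $\sF$ is generated over $A$.
The hypotheses are preserved by base change along the smooth projection from the full flag
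variety to $Z$, and generation over $A$ descends along this projection by (d) and faithful
flatness. So we may assume that $Z$ is a full flag variety.

Let $j\ge0$ be the least integer such that $\sF(j\rho)$ is generated over $A$, and suppose that
$j\ge1$. For a sufficiently ample divisor $M$ on $A$, the sheaf $\sF(j\rho+a^*M)$ is globally
generated. Lemma~\ref{reduce} provides $L$ with $f'_*\sO(L)\cong\sF$ and
\[
L+(j-1)f'^*\rho\sim_\QQ K_{X'/Y}+\Delta'-\Bigl(1-\frac jm\Bigr)f'^*\rho-\theta f'^*a^*M.
\]
By Lemma~\ref{generate}, $\sF((j-1)\rho)$ is generated over $A$, a contradiction. So $j=0$.

Return to an arbitrary $Z$. The system $|-2K_Y|$ is free. For a general member $B$, the pair
$(X,\Delta+\frac12f^*B)$ is klt and $D\sim_\QQ m(K_X+\Delta+\frac12f^*B)$. By (f) there is an
isogeny $A'\to A$ such that the pull-back of $a_*\sF$ is globally generated. Let
\[
\varphi\colon Y':=A'\times Z\to Y
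\]
be the induced covering. Then $\varphi^*\sF$ is a quotient of $\varphi^*a^*a_*\sF$, hence is
globally generated. This proves (1).

\vskip 1pc

Next we prove (2). The sheaf $\varphi^*\sF$ is the sum of the direct images attached to the
connected components of $X\times_YY'$. Each of these, say $\sF'$, is globally generated and is
a sheaf on $Y'$ of the kind considered in Theorem~\ref{full}.

As in \cite{LPS}, a cyclic covering makes $\sF'$ a summand of a canonical direct image. By
Lemma~\ref{reduce} with $N=0$, we can write $\sF'=f'_*\sO(K_{X'/Y'}+L_0)$, where
$L_0\sim_\QQ\Delta'$ for a fractional boundary $\Delta'$. Choose $d\ge2$ such that $d\Delta'$ is
integral and $dL_0\sim d\Delta'$. Let $\tau\colon V\to X'$ be a resolution of the associated
cyclic covering. By \cite[\S3]{EV},
\[
\tau_*\omega_V\cong\bigoplus_{i=0}^{d-1}\sO_{X'}(K_{X'}+iL_0-\lfloor i\Delta'\rfloor).
\]
The term $i=1$ shows that $\sF'$ is a summand of $(f'\tau)_*\omega_{V/Y'}$. By (b), each
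indecomposable summand of $\sF'$ is a summand of the direct image coming from one connected
component of $V$. Theorem~\ref{main} now shows that $\varphi^*\sF$ is a direct sum of sheaves
$p'^*\sG$, where $p'$ is a homogeneous quotient of $Y'$ and $\sG$ is ample.

It remains to descend to $Y$. Write such a quotient as
$p'\colon A'\times Z\to Y_1':=A'/B'\times Z_1$. Let $B\subset A$ now denote the image of the
abelian subvariety $B'$. We get a homogeneous quotient $p\colon Y\to Y_1:=A/B\times Z_1$ and an
\'etale Galois covering $\psi\colon Y_1'\to Y_1$. The map $\varphi$ factors as
\[
Y'\xrightarrow{\ \varphi_1\ }Y\times_{Y_1}Y_1'=A''\times Z\xrightarrow{\ \varphi_2\ }Y.
\]
Here $A''$ is an extension of $A'/B'$ by $B$, hence an abelian variety, and $\varphi_1$,
$\varphi_2$ are induced by isogenies. So $\varphi_{1*}\sO$ is a sum of torsion line bundles coming
from $A''$. Since $\mathrm{Pic}^0(A)\to\mathrm{Pic}^0(A'')$ is an isogeny, they have the form
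$\varphi_2^*\alpha_j$ with $\alpha_j$ torsion. The projection formula and flat base change give
\[
\varphi_*p'^*\sG\cong\bigoplus_j\alpha_j\otimes p^*\psi_*\sG.
\]
The sheaf $\psi_*\sG$ is ample, because $\psi^*\psi_*\sG$ is a direct sum of translates of $\sG$.

Thus $\varphi_*\varphi^*\sF$ has a decomposition of the required form. By (b) and (d) so does
each of its direct summands, and $\sF$ is one of them.
\qed

\begin{proof}[Proof of Proposition~\ref{one}]
We show first that each $p_i$ is admissible. The inclusion of the $i$-th summand gives a
nonzero map $f^*(\alpha_i\otimes p_i^*\sF_i)\to\sO_X(D)$. Its symmetric powers are nonzero, as
$X$ is integral. Let $M$ be an ample divisor on $Y_i$. For large and divisible $k$, the bundle
$\alpha_i^{\otimes k}$ is trivial and $(\mathrm{Sym}^k\sF_i)(-M)$ is globally generated. Hence
$kD-f^*p_i^*M$ is linearly equivalent to an effective divisor.

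Now let $\bar p$ be any admissible quotient. We claim that it factors through every $p_i$. By
equivariance it is enough to show that $\bar p$ contracts one fibre of $p_i$. Take the fibre
over a point of the support of $\sF_i$, and suppose that it is not contracted. Then there is a
morphism $\gamma$ from a smooth projective curve $C$ to this fibre with $\bar p\circ\gamma$
nonconstant. After a finite covering of $C$, the bundle $\gamma^*\alpha_i$ is trivial and
$\gamma$ lifts to $\gamma'\colon C\to Y'$. Then $\gamma^*\sF$ has a nonzero trivial summand. So
\begin{equation}\label{nonzero}
\Hom(\gamma'^*\sF',\sO_C)\ne0
\end{equation}
for the direct image $\sF'$ attached to some component of $X\times_YY'$.

Since $\bar p$ is admissible and $m\ge2$, the second part of Lemma~\ref{reduce} gives
\[
\sF'\cong f'_*\sO(L),\qquad L\sim_\QQ K_{X'/Y'}+\Delta'+f'^*M',
\]
where $M'$ is the pull-back by $\bar p\circ\varphi$ of an ample $\QQ$-divisor. Form $e$, $q$ and
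$\sR$ as in Section~2, for the curve $\gamma'$ and the group $G':=A'\times S$. The divisor
$e^*M'$ has positive degree on the fibres of $q$, so it is $q$-ample. On the smooth variety
$\mathcal X:=X'\times_{Y'}(G'\times C)$ we have
\[
L+K_C\sim_\QQ K_{\mathcal X}+\Delta'+e^*M',
\]
again omitting pull-backs. Hence $\sR(\sF')=0$ by (e). In view of \eqref{fibre} this contradicts
\eqref{nonzero}, and the claim follows.

In particular the $p_i$ factor through each other, so they are all equal to one quotient $p$.
If $p$ is the identity, then $\sF$ is ample. Otherwise $\sF$ has a numerically trivial quotient
line bundle on a positive dimensional fibre of $p$, and is not ample.
\end{proof}

Corollary~\ref{rho} follows from Theorem~\ref{full} and Proposition~\ref{one}. Indeed a flag
variety of Picard number one has no nontrivial torsion line bundles, and its only homogeneous
quotients are itself and a point.

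\end{document}
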